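# A short proof of the Banica–Bichon free product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica and Bichon proved that the quantum automorphism group of a free product of graphs is a free wreath product: $A(X*Y)=A(X)*_wA(Y)$. We give a half-page proof of the most general form of their theorem, by showing that a morphism out of either algebra consists of the same data. In a separate section we deduce the quantum Sabidussi theorem and extend it to edge-coloured directed graphs.

## 1. The theorem

Algebras are unital C\*-algebras, possibly zero, and morphisms are unital $*$-homomorphisms. A *partition* of a projection $p\in B$ is a finite family of mutually orthogonal projections with sum $p$. The *corner* $pBp$ is an algebra with unit $p$. A *line* of a matrix is a row or a column. A square matrix is *magic* if each of its lines is a partition of $1$. A magic matrix is unitary.

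A *graph* $X$ is a finite nonempty vertex set together with finitely many disjoint sets of arcs, one for each colour. An arc is an ordered pair of distinct vertices. These are the "precolored graphs" of [3]. We call $X$ *connected* if it is connected when colours and orientations are ignored. We call it *coloured* if every ordered pair of distinct vertices is an arc. Every coloured graph is connected.

Let $d_r$ be the adjacency matrix of colour $r$ in $X$, and put
$$Q_X(B)=\{\text{magic matrices over }B\text{ that commute with every }d_r\}.$$
The algebra $A(X)$ is the universal algebra generated by the entries of such a matrix $u$, its *fundamental matrix*. Thus $\pi\mapsto\pi(u)$ is a bijection $\operatorname{Hom}(A(X),B)\to Q_X(B)$ for every $B$. In [3] the $d_r$ are packed into a single matrix. Section 3 checks that this gives the same algebra.

Let $X$ have $m$ vertices, and let $Y$ be a graph with $n$ vertices and adjacency matrices $e_s$. The *free product* $X*Y$ is obtained by putting a copy of $X$ at each vertex of $Y$, keeping the colours of $X$ and $Y$ distinct. Its adjacency matrices are
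$$d_r\otimes I\qquad\text{and}\qquad J\otimes e_s,$$
where $J$ is the $m\times m$ all-ones matrix. We view matrices of size $mn$ as $n\times n$ arrays of $m\times m$ blocks. The two matrices above have $(a,b)$ blocks $\delta_{ab}d_r$ and $(e_s)_{ab}J$.

Let $v$ be the fundamental matrix of $A(Y)$, and let $u^{(1)},\dots,u^{(n)}$ be those of $n$ copies of $A(X)$. The *free wreath product* [5, 3] is
$$A(X)*_wA(Y)=\big(A(X)^{*n}*A(Y)\big)\big/\big\langle[u^{(a)}_{ij},v_{ab}]\big\rangle .$$
Its fundamental matrix $w$ has blocks $u^{(a)}v_{ab}$.

Each of these algebras has a Hopf structure, given on its fundamental matrix $z$ by
$$\Delta(z_{xy})=\sum_t z_{xt}\otimes z_{ty},\qquad\varepsilon(z_{xy})=\delta_{xy},\qquad S(z_{xy})=z_{yx}.\tag{1}$$

**Theorem 1** (Banica–Bichon). *Let $X$ be a connected graph and $Y$ any graph. There is an isomorphism of Hopf C\*-algebras*
$$A(X*Y)\cong A(X)*_wA(Y)$$
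*that identifies the fundamental matrices.*

This is [3, Theorem 7.1]. It contains [3, Theorem 6.1], the case of two coloured graphs.

### Previous work

Bichon [5] introduced free wreath products and treated disjoint copies of a connected graph, using a different definition of $A(X)$. Voigt [14] gave a version for disjoint unions in the setting of infinite quantum permutations. Tarrago and Wahl [13] proved the planar algebra counterpart of Theorem 1 under an ergodicity assumption.

For lexicographic products of simple graphs, the formula was proved under a spectral hypothesis by Banica and Bichon [4]. It was proved under Sabidussi's necessary conditions by Chassaniol [6] for regular graphs, and by Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman [1] for all simple graphs.

The simplest proofs I know, in [3] and in the variants [4, 6], follow one plan:

1. Check that $w$ satisfies the graph relations, obtaining a morphism in one direction.
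2. Extract candidates for $v$ and for the $u^{(a)}$ from the fundamental matrix of the product graph.
3. Check that both kinds of matrix are magic, that they satisfy their graph relations, and that they satisfy the wreath commutation relation.

In [3] this covers only coloured $X$. Connected $X$ requires a second argument. It constructs a polynomial in an adjacency matrix and its adjoint with no zero entry, and then merges colours.

### What is new

The proof below replaces this plan by two observations.

* For a block $P$ of a magic matrix, $PP^*$ and $P^*P$ are the diagonal matrices of its row and column sums. This handles connected graphs directly. The reduction to coloured graphs [3, Lemma 7.1, Proposition 7.1] is not needed.
* The commutant of a partition of $1$ is a direct sum of corners. This describes all morphisms out of the free wreath product in terms of blocks. We therefore need no candidates for the $u^{(a)}$, no proof that they are magic [3, Lemma 6.2], no check of the wreath relation, and no separate constructions in the two directions.

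Blocks of magic matrices have been viewed as magic matrices over corners before, for example by Roberson and Schmidt [11, Lemma 5.6]. Compare also the work on connected components in [9, 10]. Step 2 below is an elementary relative of Fima and Troupel's description of free wreath products by graphs of algebras [8]. No result from these papers is used.

## 2. Proof of Theorem 1

**Step 1.** *A block matrix $W=(W_{ab})$ over $B$ belongs to $Q_{X*Y}(B)$ if and only if there is a matrix $V$ such that*
$$V\in Q_Y(B)\qquad\text{and}\qquad W_{ab}\in Q_X(V_{ab}BV_{ab})\quad\text{for all }a,b.\tag{2}$$
*Such a $V$ is unique, because $V_{ab}$ is the sum of any line of $W_{ab}$.*

Let $W\in Q_{X*Y}(B)$ and let $P$ be one of its blocks. Both $W$ and $W^*=W^{-1}$ commute with $d_r\otimes I$, so $P$ and $P^*$ commute with $d_r$. Hence so do
$$PP^*=\operatorname{diag}\Big(\sum_jP_{ij}\Big)_i\qquad\text{and}\qquad P^*P=\operatorname{diag}\Big(\sum_iP_{ij}\Big)_j .$$
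These two formulas hold because each line of $P$ consists of orthogonal projections.

A diagonal matrix commuting with all $d_r$ has equal entries at the two ends of every arc. As $X$ is connected, its diagonal is constant. So $P$ has constant row sums and constant column sums, and adding all entries of $P$ shows that the two constants agree. Thus
$$\text{all lines of }W_{ab}\text{ are partitions of one projection }V_{ab}.\tag{3}$$

Condition (3) says exactly that $W_{ab}$ is magic over $V_{ab}BV_{ab}$, so (2) also implies it. We may therefore assume (3) in proving the equivalence. The remaining conditions then match:

* $W$ is magic if and only if $V$ is, since each line of $W$ subdivides the corresponding line of $V$.
* $W$ commutes with $d_r\otimes I$ if and only if every block commutes with $d_r$.
* $W$ commutes with $J\otimes e_s$ if and only if $V$ commutes with $e_s$. Indeed $W_{ab}J=JW_{ab}=V_{ab}J$, so $[W,J\otimes e_s]=J\otimes[V,e_s]$.

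**Step 2.** *The data (2) also describe the morphisms $\pi:A(X)*_wA(Y)\to B$.*

By definition, $\pi$ consists of a matrix $V=\pi(v)\in Q_Y(B)$ and, for each $a$, a morphism from $A(X)$ to the commutant in $B$ of the $a$-th row of $V$. That row is a partition of $1$, so its commutant is
$$\bigoplus_b V_{ab}BV_{ab},$$
the $b$-th component of an element $x$ being $xV_{ab}$. A morphism into a direct sum is a family of morphisms into the summands. Hence $\pi$ consists of $V\in Q_Y(B)$ and an arbitrary element of $Q_X(V_{ab}BV_{ab})$ for each pair $a,b$. That element is $\pi(u^{(a)})V_{ab}$, the $(a,b)$ block of $\pi(w)$.

**Conclusion.** By the two steps, $\pi\mapsto\pi(w)$ is a bijection
$$\operatorname{Hom}\big(A(X)*_wA(Y),B\big)\longrightarrow Q_{X*Y}(B)$$
for every $B$. This is the universal property of $A(X*Y)$. The resulting isomorphism identifies the fundamental matrices, so by (1) it preserves the Hopf structure. ∎

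The proof uses neither norms nor positivity. It therefore also proves the theorem for the universal Hopf $*$-algebras.

## 3. Agreement with the original definition

In [3], one first adds the missing arcs of $X$ as an extra colour. One then defines $A(X)$ by commutation with the single matrix $d=\sum_r\lambda_rd_r$, where the $\lambda_r$ are distinct complex numbers. The equivalence of the two definitions is standard [2], and we include a proof for completeness.

**Lemma 2.** *If a magic matrix $z$ commutes with a scalar matrix $d$, then it commutes with $(f(d_{ij}))_{ij}$ for every function $f:\mathbb C\to\mathbb C$.*

*Proof.* Since the lines of $z$ sum to $1$,
$$[z,d]_{il}=\sum_{j,k}(d_{kl}-d_{ij})\,z_{ik}z_{jl}.$$
Multiplying by $z_{ik}$ on the left and by $z_{jl}$ on the right isolates one term. So $[z,d]=0$ if and only if $z_{ik}z_{jl}=0$ whenever $d_{ij}\ne d_{kl}$. This condition passes from $d$ to $(f(d_{ij}))$. ∎

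Every magic matrix commutes with $I$ and $J$, so the extra colour imposes no relation. Commutation with all $d_r$ implies commutation with $d$. Conversely, applying the indicator function of $\lambda_r$ entrywise to $d$ gives $d_r$, or $I+d_r$ if $\lambda_r=0$. So the definitions agree.

## 4. An application: products with shared colours

This section is not needed for Theorem 1. It shows that the main theorem of [1] also has a short proof, which works in greater generality.

Let $X$ and $Y$ be coloured graphs with a common palette, in which some colours may be unused. Write $c(x,y)$ for the colour of an arc. The *lexicographic product* $X\circ Y$ has adjacency matrices
$$D_k=d_k\otimes I+J\otimes e_k .$$
A vertex $t\notin\{x,y\}$ *separates* $x$ and $y$ if $(c(x,t),c(t,x))\ne(c(y,t),c(t,y))$. Distinct vertices $a,b$ are *$k$-twins* if no vertex separates them and $c(a,b)=c(b,a)=k$.

By Theorem 1, the quotient map $A(X\circ Y)\to A(X*Y)$ gives a canonical surjection $A(X\circ Y)\to A(X)*_wA(Y)$.

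**Theorem 3.** *This surjection is an isomorphism if and only if, for every colour $k$ such that $Y$ has $k$-twins, $X$ remains connected after its arcs of colour $k$ are deleted.*

For simple graphs, with the palette {edge, non-edge}, this is [1, Theorem 1.1]. The case of directed graphs or more colours appears to be new. The condition is the classical one of Sabidussi [12], in the form used for colour digraphs by Dobson and Morris [7]. The use of the algebra $\mathcal C$ below follows [9], and the idea of comparing vertex counts with $m$ comes from [1].

*Proof.* Suppose the condition fails. Choose $k$-twins $a,b$ and a nonempty proper set $C$ of vertices of $X$ that is joined to its complement only by arcs of colour $k$. Exchanging $(i,a)$ with $(i,b)$ for all $i\in C$ is an automorphism of $X\circ Y$ but not of $X*Y$. It gives a character of $A(X\circ Y)$ that does not factor through the surjection.

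Now suppose the condition holds. Let $\mathcal C$ be the set of scalar matrices commuting with the fundamental matrix of $A(X\circ Y)$. It is a unital $*$-algebra containing the $D_k$ and the all-ones matrix. By Lemma 2 it is closed under entrywise functions. It is therefore closed under transposition and, by polarization, under entrywise products.

Call a relation on vertices *invariant* if its $0$–$1$ matrix lies in $\mathcal C$. Invariant relations are closed under Boolean operations, converse and composition. So the equivalence relation generated by an invariant relation is invariant.

Let $R$ be the relation of lying in the same copy of $X$. It suffices to show that $R$ is invariant. Then $\mathcal C$ contains $d_k\otimes I$, the entrywise product of $R$ with $D_k$, and hence also $J\otimes e_k$. These are the defining relations of $A(X*Y)$.

Let $h(x,y)$ be the number of vertices separating $x$ and $y$, and let $\deg_k$ denote out-degree in colour $k$. If $M_{kl}$ is the entrywise product of $D_k$ and $D_l^{\mathsf T}$, then
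$$h=\sum_{(k,l)\ne(k',l')}M_{kl}M_{k'l'}^{\mathsf T}\in\mathcal C .$$
The matrix $(\deg_kx)_{x,y}$ is $D_k$ times the all-ones matrix, so it also lies in $\mathcal C$. Therefore
$$T=\Big\{(x,y):\ h(x,y)<m,\ \ \Big\lfloor\frac{\deg_kx}{m}\Big\rfloor=\Big\lfloor\frac{\deg_ky}{m}\Big\rfloor\text{ for all }k\Big\}$$
is invariant.

We have $\lfloor\deg_k(i,a)/m\rfloor=\deg_ka$. Also, two vertices in one copy of $X$ can be separated only by other vertices of that copy. Thus $R\subseteq T$.

Conversely, let $((i,a),(j,b))\in T$ with $a\ne b$, and put $k=c(a,b)$. No vertex of $Y$ separates $a$ and $b$, since it would contribute $m$ to $h$. The equality $\deg_ka=\deg_kb$ then forces $c(b,a)=k$. So every arc of colour $k$ in $T\setminus R$ lies over a pair of $k$-twins.

For each colour $k$ such that $Y$ has $k$-twins, let $R_k$ be the equivalence relation generated by the arcs in $T$ of colours other than $k$. It is invariant, and it contains $R$ by hypothesis.

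A vertex $a$ with a $k$-twin $b$ has no $l$-twin $b'$ with $l\ne k$. Otherwise $b'\neq b$ and
$$l=c(a,b')=c(b,b')=c(b,a)=k .$$
So the copy of $X$ over such a vertex $a$ is a whole class of $R_k$. In particular, $R_k$ contains no arc of colour $k$ from $T\setminus R$. It follows that $R=T\cap\bigcap_kR_k$, which is invariant. ∎
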